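\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\e{\mathbf{e}}
\def\eps{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Translating solutions to degenerate flows]{Classification of convex translating solutions to degenerate extrinsic geometric flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study, in every dimension and with no symmetry assumption, the convex translators of those extrinsic curvature flows whose bowl-type soliton is not entire. For a symmetric, elliptic, $\alpha$-homogeneous speed $f$, we show that this happens exactly when $f(s,1,\dots,1)/s$ is square integrable near $s=0$. In that case every convex translator lies over a bounded domain, and every bounded convex domain carries a translator, in the viscosity sense, whose velocity it determines. None of this requires concavity of the speed. For inverse-concave speeds we prove that every noncompact convex ancient solution is stationary or a translator. Under a further mild ellipticity condition, the translator over a given domain is unique and attracts every convex solution over that domain.
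\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When a curvature flow is rescaled about points of large curvature, the limit is an ancient solution, and it frequently moves by translation. One would therefore like to list the convex translators of a given flow, and to know whether there are any other noncompact convex ancient solutions. For the mean curvature flow in $\R^3$, the bowl soliton is the only entire convex translator \cite{Wang} and the only noncompact, strictly convex, noncollapsed ancient solution \cite{BC}. There is an analogue of the latter theorem for a class of fully nonlinear flows \cite{CLV}. These results all make use of the fact that a round cylinder shrinks.

This paper treats flows under which cylinders do not move. We consider hypersurfaces of $\R^{n+1}$, $n\ge2$, evolving by
\begin{equation}\label{flow}
\frac{\partial\vec X}{\partial t}=-f(\kappa_1,\dots,\kappa_n)\vec N,
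\end{equation}
where $\vec N$ is the outward unit normal and the $\kappa_i$ are the principal curvatures. Following Rengaswami \cite{R}, we call a positive $C^1$ function $f$ on the positive cone $\Gamma_+\subset\R^n$ an \emph{admissible speed} if it is symmetric, has positive partial derivatives, and is homogeneous of some degree $\alpha>0$. Write $\e=(1,\dots,1)\in\R^{n-1}$. The speed is \emph{degenerate} if $f(s,\e)\to0$ as $s\to0$.

Rengaswami proved that each admissible speed has a convex, rotationally symmetric translator, its \emph{bowl-type soliton}. This is entire for nondegenerate speeds, but for many degenerate speeds it is a graph over a ball. For exactly which speeds does that happen? What are the other translators of such a flow? Do they account for all of its noncompact ancient solutions, and for its long-time behaviour?

For powers $K^\beta$, $\beta>1/2$, of the Gauss curvature, much is known. Urbas \cite{Urbas} showed that the translators correspond to bounded convex domains. B.~Choi, K.~Choi and Daskalopoulos proved that convex graphs over a bounded domain converge to them \cite{CCD1} and, for $\beta=1$, classified the ancient solutions asymptotic to a cylinder \cite{CCD2}. In this case the translator equation is a Monge--Amp\`ere equation, and integrating it determines the velocity from the volume of the domain. No such identity is available in general. For other speeds with a non-entire bowl, the closest results known to us are those of Torres Santaella, who excluded entire convex translators and proved that strictly convex translators over a \emph{ball} are rotationally symmetric under suitable boundary conditions; see \cite[Corollary 1.3, Theorem 1.4]{TS1} and \cite[Theorem B(c)]{TS2}. We show that the picture found for the Gauss curvature holds for general speeds.

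\begin{definition}
An admissible speed $f$ is \emph{confining} if
\[
\int_0^1\left(\frac{f(s,\e)}{s}\right)^2ds<\infty .
\]
\end{definition}

The criteria in \cite{R} leave a borderline range undecided, and it is suggested there that an integrability condition should close the gap. Our first result confirms this.

\begin{theorem}\label{thm:criterion}
The bowl-type soliton of an admissible speed fails to be entire if and only if the speed is confining.
\end{theorem}

Singularities cannot be avoided in this generality. Translators of the Gauss curvature flow can have flat sides \cite{CDL}, and under many flows a smooth convex hypersurface develops infinite curvature long before it disappears \cite{AMZ}. We therefore work with viscosity solutions. A \emph{convex solution over $\Omega$} is a family of convex functions $u(\cdot,t)$ on a convex domain $\Omega\subset\R^n$ such that the boundaries of their epigraphs move by \eqref{flow}; the precise definition, which includes the complete classical solutions, is in \S\ref{sec:solutions}. We call $U$ a \emph{translator over $\Omega$} with velocity $c>0$ if $U(x)+ct$ is a convex solution over $\Omega$.

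\begin{theorem}\label{thm:existence}
Let $f$ be a confining speed. A convex domain $\Omega\subset\R^n$ carries a translator if and only if it is bounded. All translators over $\Omega$ have the same velocity $c(\Omega)$.
\end{theorem}

The hypothesis is sharp, since an entire bowl rules out complete translating graphs over bounded domains \cite[Theorem D]{TS2}. Note that no concavity is assumed.

For the remaining results we ask that $f$ be \emph{inverse-concave}, which means that the one-homogeneous function
\[
f_*(r_1,\dots,r_n)\doteqdot f(1/r_1,\dots,1/r_n)^{-1/\alpha}
\]
is concave. This function extends continuously to $\overline\Gamma_+$ \cite[Lemma 1]{AMZ}. For uniqueness we also need it to remain strictly monotone wherever it is positive:
\begin{equation}\label{E}
f_*(r+te_i)>f_*(r)\quad\text{for all $t>0$, all $i$, and all $r\in\overline\Gamma_+$ with $f_*(r)>0$.}
\end{equation}
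This is automatic if $n=2$ or if $f_*$ vanishes on $\partial\Gamma_+$.

\begin{theorem}\label{thm:uniqueness}
Let $f$ be a confining, inverse-concave speed satisfying \eqref{E}. Then the translator over a bounded convex domain is unique up to an additive constant. Thus translators, modulo vertical translation, are in one-to-one correspondence with bounded convex domains in $\R^n$, and the bowl-type solitons correspond to balls.
\end{theorem}

The theorem applies to the harmonic mean curvature, to the quotients $(S_n/S_{n-k})^\beta$ of elementary symmetric polynomials with $\beta>1/2$, and to $K^\beta H^\gamma$ with $\beta>1/2$ and $\gamma\ge0$, where $H$ is the mean curvature. We also show that the translators are locally uniformly convex, and that they are smooth if $f$ is smooth and $f_*$ vanishes on $\partial\Gamma_+$ (Theorem \ref{thm:regularity}). For the harmonic mean curvature they are smooth and given by an explicit formula (\S\ref{sec:examples}).

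Our next theorem needs no noncollapsing, no curvature bound and no assumption on the asymptotics. In particular, the solution is not assumed to lie in a cylinder.

\begin{theorem}\label{thm:ancient}
Let $f$ be a confining, inverse-concave speed. If $u$ is a convex solution on $\Omega\times(-\infty,T)$ and each $u(\cdot,t)$ has bounded sublevel sets, then $\Omega$ is bounded and $u=U+c(\Omega)t$ for a translator $U$. In particular, every complete, noncompact, convex, classical ancient solution to \eqref{flow} either contains a line and is stationary, or moves by translation.
\end{theorem}

Finally, the translators are globally stable.

\begin{theorem}\label{thm:convergence}
Let $f$ be as in Theorem \ref{thm:uniqueness}, let $\Omega$ be a bounded convex domain, and let $U_\Omega$ be the translator over $\Omega$ with infimum zero. Every convex function on $\Omega$ is the initial value of a unique convex solution $u$ on $\Omega\times[0,\infty)$, and
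\[
u(\cdot,t)-\inf u(\cdot,t)\to U_\Omega\ \text{ locally uniformly in }\Omega,\qquad \frac{\inf u(\cdot,t)}{t}\to c(\Omega)
\]
as $t\to\infty$.
\end{theorem}

We do not know whether inverse-concavity or \eqref{E} can be dropped from these statements, and we do not consider compact ancient solutions.

All of the proofs use one barrier. When $f$ is confining, there are arbitrarily thin convex caps whose steep parts rise arbitrarily slowly (Lemma \ref{lem:barrier}). This gives the compactness needed for existence, where we combine the vanishing discount method for state constraints \cite{LL} with the convex envelope method of \cite{ALL}; for degenerate speeds the latter turns out to need no concavity. The main difficulty is uniqueness, since the equation degenerates at infinity and at any edges of the translator. We deal with infinity by taking a Minkowski combination with the thin cap. To deal with edges, we prove an estimate of Pogorelov type and then run a strong maximum principle argument in which sections of the solution replace balls, an idea taken from the linearized Monge--Amp\`ere theory \cite{CG}. As in \cite{CCD1,CCD2}, the link between translators and general solutions is the Harnack inequality of Andrews \cite{An}.

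\section{Preliminaries}

Set $\omega(s)\doteqdot f(s,\e)$. If $f$ is confining, then $\omega(s)^2\le 2s\int_s^{2s}\omega(\tau)^2\tau^{-2}d\tau$ gives
\begin{equation}\label{sqrt}
\omega(s)\le C\sqrt s\quad\text{for }0<s\le1,
\end{equation}
so $f$ is degenerate. We extend every degenerate speed by zero outside $\Gamma_+$. The extension is nondecreasing in each variable, and it is continuous because $f(\kappa)\le f(\min_i\kappa_i,(\max_i\kappa_i)\e)$. In this section $f$ is degenerate. A convex domain is a nonempty open convex set.

\subsection{Convex solutions}\label{sec:solutions}
For $p\in\R^n$ put $W=\sqrt{1+|p|^2}$ and $P=(I+p\otimes p)^{-1/2}$. We apply symmetric functions to symmetric matrices through their eigenvalues. For graphs, \eqref{flow} becomes
\begin{equation}\label{graph}
u_t=G(Du,D^2u),\qquad G(p,M)\doteqdot Wf(W^{-1}PMP).
\end{equation}
The function $G$ is continuous, nonnegative and nondecreasing in $M$, and it vanishes unless $M>0$. We refer to \cite{CIL} for viscosity solutions.

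A convex function on $\Omega$ will always be extended to its closure on $\R^n$. That is, it equals $+\infty$ outside $\overline\Omega$, and its value at a point of $\partial\Omega$ is its limit along any segment from the interior.

\begin{definition}
Let $\Omega$ be a convex domain and $J$ an interval. A continuous function $u:\Omega\times J\to\R$, convex in $x$, is a \emph{convex solution over $\Omega$} if, at interior times of $J$,
\begin{itemize}
\item $u$ is a viscosity subsolution of \eqref{graph} in $\Omega$;
\item the extension of $u$ is a viscosity supersolution of \eqref{graph} at every point of $\R^n$ where it is finite.
\end{itemize}
\end{definition}

The condition at $\partial\Omega$ expresses completeness. It is vacuous at points where $u$ has no subgradient. Since $G\ge0$, convex solutions are nondecreasing in $t$.

\begin{lemma}\label{lem:comparison}
Let $O$ be bounded and open. On $\overline O\times[s,T)$, let $u$ be a continuous subsolution of \eqref{graph}, and let $v$ be lower semicontinuous with values in $(-\infty,\infty]$ and a supersolution where it is finite. If $u\le v$ on the parabolic boundary, then $u\le v$.
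\end{lemma}

For finite $v$ this is the standard comparison theorem \cite[\S8]{CIL}, which applies because $G$ is continuous and independent of $x$, $t$ and $u$. In general one replaces $v$ by its minimum with a large constant.

\begin{lemma}\label{lem:limits}
Let $v_j:\R^n\times J\to(-\infty,\infty]$ be convex in $x$ and infinite outside $\overline\Omega$, and suppose that $v_j$ converges locally uniformly in $\Omega\times J$ to a continuous function $u$. Then the lower relaxed limit of the $v_j$ on $\R^n\times J$ is the extension of $u$.
\end{lemma}

\begin{proof}
Fix $a\in\Omega$. If $(x_j,t_j)\to(x,t)\in\overline\Omega\times J$ and $0<\theta<1$, convexity gives
\[
u((1-\theta)x+\theta a,t)\le(1-\theta)\liminf v_j(x_j,t_j)+\theta u(a,t).
\]
Let $\theta\to0$. For the opposite inequality, let $x_j$ approach $x$ slowly along the segment from $a$.
\end{proof}

In particular the extension of a convex solution is lower semicontinuous in $(x,t)$. By the stability of viscosity solutions \cite[\S6]{CIL}, both conditions in the definition pass to such limits, also when the operators converge locally uniformly. If the sublevel sets are uniformly bounded, then the minima over $x$ converge as well.

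\subsection{The Legendre transform}
We write $u^*(p)=\sup_x(p\cdot x-u(x))$. For $Y\ge0$ define
\[
F(p,Y)\doteqdot W^{-1/\alpha}f_*(WP^{-1}YP^{-1}),\quad\text{so that}\quad G(p,Y^{-1})=F(p,Y)^{-\alpha}\ \text{ if }Y>0 .
\]
The function $F$ is continuous, and it is nondecreasing and one-homogeneous in $Y$. If $f$ is inverse-concave, then $F$ is concave, and hence superadditive, in $Y$.

\begin{lemma}\label{lem:dual}
Let $U$ be a translator with velocity $c$ over a bounded domain, and suppose that $\varphi=U^*$ has a second order Taylor expansion at $p$ with Hessian $Y$. Then $F(p,Y)\ge c^{-1/\alpha}$, with equality if $Y>0$.
\end{lemma}

\begin{proof}
Let $x=D\varphi(p)$ and $Z>Y$. For $q$ near $p$,
\[
\varphi(q)\le\varphi(p)+x\cdot(q-p)+\tfrac12Z(q-p,q-p).
\]
Taking $q=p+Z^{-1}(x'-x)$ in the inequality $U(x')\ge q\cdot x'-\varphi(q)$, we get
\[
U(x')\ge U(x)+p\cdot(x'-x)+\tfrac12Z^{-1}(x'-x,x'-x)
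\]
for $x'$ near $x$. Hence $G(p,Z^{-1})\le c$.

If $0<Z<Y$, the first display is reversed. By convexity, the supremum defining $U(x')=\varphi^*(x')$ is then attained near $p$ when $x'$ is near $x$, so the second display is reversed too. Thus $x\in\Omega$ and $G(p,Z^{-1})\ge c$. In both cases let $Z\to Y$.
\end{proof}

\subsection{Barriers}
By a \emph{cap} we mean a function $\psi\in C^2(\R^n)$ with $D^2\psi>0$ and $D\psi$ bounded. Its transform $b=\psi^*$ is $C^2$ on the bounded convex domain $D_\psi\doteqdot D\psi(\R^n)$, is infinite outside $\overline D_\psi$, and has no subgradient on $\partial D_\psi$. At the point where $Db=p$,
\[
G(Db,D^2b)=V_\psi(p)\doteqdot F(p,D^2\psi(p))^{-\alpha}.
\]
Let $u$ be convex and finite near $\overline D_\psi$. Then $u-b$ attains a maximum over $\overline D_\psi$, and at any maximum point $x$ each subgradient of $u$ is a subgradient of $b$. Therefore
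\begin{equation}\label{touch}
x\in D_\psi\quad\text{and}\quad Db(x)\in\partial u(x).
\end{equation}

For a radial function $\psi(p)=\Psi(s)$, $s=|p|$, we have
\begin{equation}\label{radial}
V_\psi=Wf\left(\frac1{W^3\Psi''},\frac{s}{W\Psi'}\e\right).
\end{equation}
Moreover, for any $a>0$,
\begin{equation}\label{integral}
f\text{ is confining}\iff\int^\infty\frac{ds}{W^3\,\omega^{-1}(a/W)}<\infty .
\end{equation}
Indeed $dW/ds\to1$, and the substitution $a/W=\omega(\tau)$ shows that the last integral converges together with $\int_0^1(\omega^2)'\tau^{-1}d\tau$. By Fubini's theorem this equals $\omega(1)^2+\int_0^1\omega^2\tau^{-2}d\tau$.

\begin{lemma}\label{lem:barrier}
Let $f$ be confining and let $\rho,c>0$. There are a radial cap $\psi$ with $\psi(0)=0$ and a number $N$ such that $\overline D_\psi\subset B_\rho$ and $V_\psi(p)<c$ for $|p|\ge N$.
\end{lemma}

\begin{proof}
Put $a=\frac c2(\frac\rho2)^\alpha$, and define
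\[
\Psi''(s)=\frac{\rho}{2W^3\omega^{-1}(a/W)}\quad\text{for }s\ge N.
\]
Here $N$ is so large that this makes sense and $\int_N^\infty\Psi''<\rho/2$, which is possible by \eqref{integral}. Extend $\Psi''$ to a positive continuous function on $[0,\infty)$, constant near zero, with $\int_0^N\Psi''=\rho/2$, and set $\Psi(0)=\Psi'(0)=0$. Then $\sup\Psi'<\rho$. For $s\ge N$ we have $\Psi'\ge\rho/2$, so \eqref{radial} gives
\[
V_\psi\le W\left(\frac2\rho\right)^{\alpha}\omega\left(\frac{\rho}{2W^3\Psi''}\right)=\frac c2.\qedhere
\]
\end{proof}

For this cap, $b\ge b(0)=0$ and $V_\psi$ is bounded, so $b(x-x_0)+t\sup V_\psi$ is a supersolution. Lemma \ref{lem:comparison} shows that every convex solution for a confining speed satisfies
\begin{equation}\label{rise}
u(x_0,t)\le\sup_{B_\rho(x_0)}u(\cdot,s)+C_\rho(t-s)\quad\text{if }s\le t\text{ and }B_\rho(x_0)\subset\Omega,
\end{equation}
where $C_\rho$ depends only on $f$ and $\rho$.

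We also need a compact barrier. A \emph{classical convex solution} is a continuous family of closed convex sets $K_t$ whose boundaries are $C^2$ hypersurfaces moving by \eqref{flow}.

\begin{lemma}\label{lem:capsule}
Let $f_j$ be degenerate admissible speeds converging to $f$ locally uniformly on $\R^n$. Given $\rho,T>0$, there are $L,\rho'>0$ such that the following holds for large $j$. If $K_t$ is a classical convex solution with speed $f_j$ and $\overline B_\rho(x_0)\times[y_0-L,y_0+L]$ lies in the interior of $K_0$, then $K_t$ contains the ball of radius $\rho'$ about $(x_0,y_0)$ for all $t\in[0,T]$ at which it is defined.
\end{lemma}

\begin{proof}
Take $(x_0,y_0)=0$. For $A>0$ and $0\le t\le T$, put $d=(|y|-A(T-t))_+$ and
\[
C_t=\left\{(x,y):|x|^2+d^4\le\rho^2\left(1-\tfrac t{2T}\right)\right\}.
\]
With constants independent of $A$, the principal curvatures of $\partial C_t$ are at most $C$, the smallest is at most $Cd^2$, and the inward normal velocity is at least $(1+Ad^3)/C$. Since $f$ is degenerate, there is $d_0>0$ such that, for large $j$, the velocity exceeds $f_j$ wherever $d\le d_0$. If $A$ is large, it also does so where $d\ge d_0$. Hence $C_t$ cannot touch $\partial K_t$ from inside for a first time. Take $L=AT+\sqrt\rho$ and note that $C_T\subset C_t$.
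\end{proof}

\begin{remark}
Apply the lemma with $f_j=f$, far out along any ray in the interior of $K_s$. It shows that the recession cone of a classical convex solution is independent of time, and so is the interior of its projection along a recession direction. If this cone contains a line, then the speed vanishes and the solution is stationary. Suppose instead that the cone is nontrivial and contains no line. Then it contains a vector making an acute angle with all of its nonzero elements, namely the shortest vector in the convex hull of its unit vectors. If we take this direction as vertical, the $K_t$ are the epigraphs of a convex solution with bounded sublevel sets. So the second assertion of Theorem \ref{thm:ancient} follows from the first.
\end{remark}

\subsection{Three examples}\label{sec:examples}

\subsubsection{Quotients and products}
For $f=(S_n/S_{n-k})^\beta$, $1\le k\le n$, the function $f_*=S_k^{1/k}$ is concave and satisfies \eqref{E}. For $f=K^\beta H^\gamma$, $\beta>0$, $\gamma\ge0$, it is a weighted geometric mean of concave functions and vanishes on $\partial\Gamma_+$. In both cases $\omega(s)$ is comparable to $s^\beta$, so $f$ is confining exactly when $\beta>1/2$.

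\subsubsection{Power means}
The speed $f=(\sum_i\kappa_i^{-q})^{-\alpha/q}$, $q>0$, is confining exactly when $\alpha>1/2$. Theorem \ref{thm:existence} then applies for every $q$, and Theorems \ref{thm:uniqueness}--\ref{thm:convergence} apply for $q\le1$.

\subsubsection{Harmonic mean curvature}
When $f=(\sum_i\kappa_i^{-1})^{-1}$, the equation $F=1/c$ is the linear equation
\[
\Delta\varphi+p_ip_j\varphi_{ij}=1/c,
\]
a Christoffel problem on a hemisphere. Let $h_\Omega$ be the support function of a bounded convex domain $\Omega$, let $\Pi_z(p)=\frac{2}{|S^n|}z(z^2+|p|^2)^{-(n+1)/2}$ be the Poisson kernel of the half-space, and set
\[
\varphi(p)=\int_{\R^n}\big(\Pi_1(p-q)-\Pi_1(q)\big)h_\Omega(q)\,dq .
\]
Then $D\varphi=\Pi_1*Dh_\Omega$ takes values in $\overline\Omega$, and $D^2\varphi=\Pi_1*D^2h_\Omega>0$. Also $D\varphi(sp)\to Dh_\Omega(p)$ as $s\to\infty$ whenever $h_\Omega$ is differentiable at $p$. Hence $\varphi$ is a cap with $D_\varphi=\Omega$.

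The left side of the equation is the Laplacian in $(p,z)$, at $z=1$, of
\[
z\varphi(p/z)=\int_{\R^n}\big(\Pi_z(p-q)-\Pi_z(q)\big)h_\Omega(q)\,dq.
\]
It therefore equals the constant $\int h_\Omega\Delta\Pi_1$. This is a multiple of the mean width $w(\Omega)$, and the multiple is found by taking $\Omega$ to be a ball. Thus $\varphi^*$ is a smooth translator over $\Omega$, and
\[
c(\Omega)=\frac{|S^n|}{|S^{n-1}|\,w(\Omega)}.
\]

\section{Existence}

In this section $f$ is any confining speed.

\begin{proposition}\label{prop:existence}
Every bounded convex domain $\Omega$ carries a translator.
\end{proposition}

\begin{proof}
We solve $\delta u=G(Du,D^2u)$ for $\delta>0$ and then let $\delta\to0$.

Let $\mathcal S$ be the set of lower semicontinuous functions $v:\R^n\to[0,\infty]$ which are infinite outside $\overline\Omega$ and satisfy $\delta v\ge G(Dv,D^2v)$ in the viscosity sense wherever they are finite. If $B_\rho(x_0)\subset\Omega$ and $b=\psi^*$ comes from Lemma \ref{lem:barrier}, then $b(\cdot-x_0)+\delta^{-1}\sup V_\psi$ belongs to $\mathcal S$. Let $u_\delta$ be the lower semicontinuous envelope of $\inf\mathcal S$. Then $u_\delta\in\mathcal S$ by \cite[Lemma 4.2]{CIL}, $u_\delta$ is finite on $\Omega$, and $m_\delta\doteqdot\min u_\delta$ satisfies $\delta m_\delta\le C$.

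We claim that $u_\delta$ is convex. Let $v$ be its convex envelope. Since $\overline\Omega$ is compact, $v$ is lower semicontinuous, and wherever it is finite we have $v(x)=\sum\theta_iu_\delta(x_i)$ for some convex combination $x=\sum\theta_ix_i$ with $\theta_i>0$. Suppose that a test function $\zeta$ touches $v$ from below at $x$. If all the $x_i$ equal $x$, then $\zeta$ touches $u_\delta$ as well, so $G(D\zeta,D^2\zeta)\le\delta v$ at $x$. Otherwise $v$ is affine on an open segment through $x$. Then $D^2\zeta(x)$ is not positive definite, and $G(D\zeta,D^2\zeta)=0\le\delta v$ at $x$. Hence $v\in\mathcal S$, and so $v=u_\delta$.

In particular $u_\delta$ is continuous in $\Omega$, and it is a subsolution there by Perron's argument. Indeed, suppose that $\zeta$ touches $u_\delta$ strictly from above at a point of $\Omega$ where $\delta\zeta>G(D\zeta,D^2\zeta)$. Replacing $u_\delta$ by $\min(u_\delta,\zeta-\eps)$ near that point would then give a smaller element of $\mathcal S$.

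Next we derive estimates independent of $\delta$. Let $q=|x|^2/2$ and $c_0=\min_{\overline\Omega}G(Dq,D^2q)>0$. At a minimum point of $u_\delta-q$ we have $c_0\le\delta u_\delta\le\delta(m_\delta+\max_{\overline\Omega}q)$. Thus $\delta m_\delta\ge c_0/2$ for small $\delta$.

Given $B_\rho(x_0)\subset\Omega$, take $\psi$ and $N$ from Lemma \ref{lem:barrier} with $c=c_0/2$. Let $x_1$ be a maximum point of $u_\delta-b(\cdot-x_0)$. By \eqref{touch}, $p=Db(x_1-x_0)$ exists and is a subgradient of $u_\delta$ at $x_1$. The subsolution property gives $V_\psi(p)\ge\delta u_\delta(x_1)\ge c_0/2$, which forces $|p|<N$. By the choice of $x_1$ and by convexity,
\[
u_\delta(x_0)\le u_\delta(x_1)\le m_\delta+N\diam\Omega .
\]

The convex functions $u_\delta-m_\delta$ are therefore bounded at each point of $\Omega$. Along a sequence $\delta\to0$, they converge locally uniformly to a convex function $U$, and $\delta m_\delta\to c>0$. By Lemma \ref{lem:limits}, $U$ is a translator over $\Omega$ with velocity $c$.
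\end{proof}

Now let $u$ be a convex solution over a convex domain $\Omega$, defined for all large $t$, and let $U'$ be a translator with velocity $c'$ over a bounded domain $\Omega'\Subset\Omega$. Applying Lemma \ref{lem:comparison} to $u$ and $U'+c't+C$ on a neighbourhood of $\overline{\Omega'}$, we obtain
\begin{equation}\label{upper}
\limsup_{t\to\infty}\frac{u(x,t)}t\le c'\quad\text{for }x\in\Omega'.
\end{equation}

Suppose that $\Omega$ is bounded and contains the origin, and that $U_1$ and $U_2$ are translators over $\Omega$ with velocities $c_1$ and $c_2$. Then $\lambda U_2(\cdot/\lambda)$ is a translator over $\lambda\Omega$ with velocity $\lambda^{-\alpha}c_2$. For $\lambda<1$, \eqref{upper} gives $c_1\le\lambda^{-\alpha}c_2$. Hence $c_1\le c_2$, and by symmetry $c_1=c_2$. So $c(\Omega)$ is well defined. It satisfies $c(\lambda\Omega)=\lambda^{-\alpha}c(\Omega)$, and the same argument shows that it does not increase when $\Omega$ is enlarged.

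\begin{lemma}\label{lem:tip}
Let $u$ be a convex solution over a bounded domain $\Omega$ and put $m(t)=\inf u(\cdot,t)$. For each $\eps>0$ there is $C_\eps$ such that
\[
m(t)-m(s)\ge(c(\Omega)-\eps)(t-s)-C_\eps\quad\text{for all }s\le t.
\]
If $u$ is defined for all large $t$, then $m(t)/t\to c(\Omega)$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Assume $0\in\Omega$, and let $U'$ be a translator over $\lambda\Omega$ with $\lambda>1$. Lemma \ref{lem:comparison} gives
\[
u(\cdot,t)\ge U'-\sup_\Omega U'+m(s)+\lambda^{-\alpha}c(\Omega)(t-s).
\]
For $\lambda$ close to $1$ this proves the first claim, with $C_\eps=\osc_\Omega U'$. The second follows from the first together with \eqref{upper} for $\Omega'=\lambda\Omega$, $\lambda\uparrow1$.
\end{proof}

\section{Boundedness of the domain}

\begin{proposition}\label{prop:slow}
Let $f$ be confining and let $\Omega$ be an unbounded convex domain. For each $c>0$ there is a bounded convex domain $\Omega'\Subset\Omega$ with $c(\Omega')<c$.
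\end{proposition}

\begin{proof}
After a rigid motion, $\Omega\supset B_{2\rho}+[0,\infty)e_1$ for some $\rho>0$. Take $\psi$ and $N$ from Lemma \ref{lem:barrier}, and consider the caps
\[
\psi_A(p)=\psi(p)+A\left(p_1+\sqrt{1+p_1^2}\right),\qquad A>0.
\]
Then $\overline D_{\psi_A}$ lies in $\Omega'\doteqdot B_\rho+[0,2A]e_1\Subset\Omega$. For $|p|\ge N$ we have $V_{\psi_A}\le V_\psi<c$. For $|p|\le N$ the matrices $(D^2\psi_A)^{-1}$ are bounded, and their least eigenvalues tend to zero uniformly as $A\to\infty$. Since $f$ is degenerate, we can fix $A$ so that $V_{\psi_A}<c$ everywhere.

Let $U'$ be a translator over $\Omega'$. At a maximum point of $U'-\psi_A^*$, \eqref{touch} and the subsolution property give $c(\Omega')\le V_{\psi_A}(p)<c$ for some $p$.
\end{proof}

If an unbounded domain carried a translator with velocity $c$, then \eqref{upper} would give $c\le c(\Omega')<c$. This completes the proof of Theorem \ref{thm:existence}.

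In particular, the bowl-type soliton of a confining speed is not entire. Conversely, suppose that the unit velocity bowl of an admissible speed is a graph over $B_R$ with $R<\infty$. By \cite{R}, the speed is degenerate and the slope $s$ of the profile curve has positive derivative. The slope tends to infinity at radius $R$, since otherwise the solution of the translator ODE could be continued. Thus the Legendre transform $\psi=\Psi(|p|)$ of the bowl is a cap with $V_\psi=1$ and $\Psi'<R$. For $s\ge1$ we have $s/(W\Psi')\ge1/(2R)$, so \eqref{radial} gives
\[
\omega\left(\frac{2R}{W^3\Psi''}\right)\le\frac{(2R)^\alpha}W,\qquad\text{and hence}\qquad\Psi''\ge\frac{2R}{W^3\,\omega^{-1}((2R)^\alpha/W)}
\]
for large $s$. Since $\int_0^\infty\Psi''\le R$, the speed is confining by \eqref{integral}. This proves Theorem \ref{thm:criterion}.

\section{The initial value problem}\label{sec:ivp}

From now on $f$ is confining and inverse-concave. We construct solutions as limits of smooth compact solutions of nearby flows. (When $f_*$ vanishes on $\partial\Gamma_+$, smooth complete graphical solutions were constructed by Li and Lv \cite{LiLv}.) We use two known results.

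\begin{theorem}[{\cite[\S6]{AMZ}, \cite{An}}]\label{thm:known}
Let $\tilde f$ be a smooth, inverse-concave admissible speed of degree $\alpha$ such that $\tilde f_*$ vanishes on $\partial\Gamma_+$. The solution starting from a smooth, uniformly convex body remains smooth and uniformly convex until its inradius tends to zero. At each fixed normal, $t^{\alpha/(1+\alpha)}\tilde f$ is nondecreasing; equivalently, the support function is a concave function of $t^{1/(1+\alpha)}$.
\end{theorem}

For $j\ge2$, let $\vartheta_j$ be a radial mollifier on $\R^n$ supported in $B_{1/j}$, and define a speed $f_j$ of degree $\alpha$ by
\[
f_{j*}(r)=\left(\int f_*(e^{\tau_1}r_1,\dots,e^{\tau_n}r_n)\vartheta_j(\tau)\,d\tau\right)^{1-1/j}(r_1\cdots r_n)^{1/(nj)}.
\]
These speeds are degenerate and satisfy the hypotheses of Theorem \ref{thm:known}. The integral lies between $e^{-1/j}f_*$ and $e^{1/j}f_*$. Hence $f_j\to f$ locally uniformly in $\Gamma_+$ and $f_j\le C\sqrt f$ on bounded sets, so the convergence is locally uniform on $\R^n$. By \eqref{sqrt},
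\begin{equation}\label{growth}
f_{j*}(s,\e)\ge C^{-1}s^{1/(4\alpha)}\quad\text{for }s\ge1,
\end{equation}
with $C$ independent of $j$.

\begin{proposition}\label{prop:ivp}
Let $u_0$ be a convex function with bounded sublevel sets on a convex domain $\Omega$.
\begin{itemize}
\item[(i)] There is a convex solution $u$ on $\Omega\times[0,\infty)$ with initial value $u_0$. Any convex solution on $\Omega\times[0,T)$ with this initial value agrees with it.
\item[(ii)] The function $\varphi(p,t)=u(\cdot,t)^*(p)$ is concave in $t^{1/(1+\alpha)}$ for $p=0$, and for every $p$ if $\Omega$ is bounded.
\end{itemize}
\end{proposition}

\begin{proof}
We begin with uniqueness. Assume that $0\in\Omega$ and $u_0\ge0$, and let $u$ and $v$ be two solutions. For $\mu\ge1$, replacing $(p,M)$ by $(\mu p,\mu^2M)$ multiplies $W$ by a factor in $[1,\mu]$ and increases the metric $I+p\otimes p$. Hence $G(\mu p,\mu^2M)\le\mu^{1+2\alpha}G(p,M)$. It follows that, for $0<\lambda<1$,
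\[
v_\lambda(x,t)\doteqdot v(x/\lambda,\lambda^{-1-2\alpha}t)+(1-\lambda)u_0(0)
\]
is a supersolution. It satisfies $v_\lambda(x,t)\ge u_0(x/\lambda)$ and, by convexity, $v_\lambda(\cdot,0)\ge u_0$.

Let $\overline B_{\rho}\subset\Omega$. If $x\in\lambda\overline\Omega$, then the ball $B_{(1-\lambda)\rho}(x)$ lies in $\Omega$, and $u_0\le\lambda u_0(x/\lambda)+C$ on it. So \eqref{rise} gives
\[
u(x,t)\le\lambda u_0(x/\lambda)+C_\lambda(1+t).
\]
On a bounded time interval we therefore have $u<v_\lambda$ outside a set of the form $\lambda\{u_0\le C'\}$, which is a compact subset of $\Omega$. By Lemma \ref{lem:comparison}, $u\le v_\lambda$ everywhere. Letting $\lambda\to1$ gives $u\le v$, and by symmetry $u=v$.

For existence, choose smooth, uniformly convex bodies $K^j$ which exhaust the interior of the epigraph of $u_0$. Let $K^j_t$ be the evolution of $K^j$ with speed $f_j$, and put
\[
u^j(x,t)=\inf\{y:(x,y)\in K^j_t\}\ge u_0(x).
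\]
By Theorem \ref{thm:known} and Lemma \ref{lem:capsule}, the existence times tend to infinity. The lemma also shows that, on each compact subset of $\Omega\times[0,\infty)$, the $u^j$ are eventually uniformly bounded, while the height of the upper boundary of $K^j_t$ tends to infinity.

By convexity the $u^j$ are locally uniformly Lipschitz in $x$. So, for small $\rho$, $K^j_s$ contains the ball of radius $\rho$ about $(x,u^j(x,s)+C\rho)$. Comparison with a shrinking sphere gives
\[
0\le u^j(x,t)-u^j(x,s)\le C\rho\quad\text{for }0\le t-s\le\rho^{1+\alpha}/C.
\]
Hence a subsequence converges locally uniformly in $\Omega\times[0,\infty)$ to a continuous function $u$ with $u(\cdot,0)=u_0$. Each $u^j$ is a classical solution in the interior of its domain and has no subgradient on the boundary. By Lemma \ref{lem:limits}, $u$ is a convex solution.

Finally, $\varphi^j(p,t)\doteqdot u^j(\cdot,t)^*(p)$ is the support function of $K^j_t$ evaluated at $(p,-1)$, so it is concave in $t^{1/(1+\alpha)}$. By Lemma \ref{lem:limits} and the bound $u^j\ge u_0$, it converges to $\varphi(p,t)$ when $p=0$, and locally uniformly in $(p,t)$ when $\Omega$ is bounded. This proves (ii).
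\end{proof}

\section{Regularity}

\begin{theorem}\label{thm:regularity}
Let $f$ be confining and inverse-concave, and let $U$ be a translator over $\Omega$. Then $U^*\in C^{1,1}_{\mathrm{loc}}(\R^n)$, so $U$ is locally uniformly convex. If $f_*$ vanishes on $\partial\Gamma_+$, then $U\in C^2(\Omega)$, $DU$ is a diffeomorphism onto $\R^n$, and $U$ is smooth whenever $f$ is.
\end{theorem}

\begin{proof}
We prove an estimate of Pogorelov type for the approximations of \S\ref{sec:ivp}, uniformly in $j$. The treatment of the third order terms is modelled on \cite{SUW}.

\emph{Step 1: localization.} Assume that $0\in\Omega$, so that $\varphi=U^*$ tends to infinity at infinity, and normalize $\min\varphi=0$. Apply the construction of Proposition \ref{prop:ivp} with $u_0=U$. By uniqueness, $\varphi^j\to\varphi-ct$ locally uniformly. Since $\varphi^j$ is concave in $t^{1/(1+\alpha)}$, it follows that $\partial_t\varphi^j\to-c$ locally uniformly for $t>0$.

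Put $\eta=-2c-\varphi^j$. Given a ball in $\R^n$, choose $T$ so that $\eta(\cdot,T)\ge1$ on it for large $j$. For large $j$, convexity shows that $\eta(\cdot,1)<0$ everywhere and that
\[
\mathcal R=\{(p,t):\eta>0,\ 1\le t\le T\}
\]
lies in a fixed compact set.

Identify $p$ with $\nu=(p,-1)/W\in S^n$, and put $z=-\nu_{n+1}=1/W$. Let $h=z\varphi^j$ be the support function of $K^j_t$, let $S=-h_t$ be its speed, and put $Q=\frac12(h^2+|\nabla h|^2)$, where $\nabla$ is the connection of the round metric $g$. On $\mathcal R$, the quantities $1/z$, $S$, $1/S$, $Q$, $\eta$ and $|\nabla\eta|$ are bounded independently of $j$.

\emph{Step 2: evolution equations.} The principal radii are the eigenvalues of the Codazzi tensor $r=\nabla^2h+hg$, and $h_t=\Phi(r)$ for the concave function $\Phi=-f_{j*}^{-\alpha}$. At a given point, diagonalize $r$ with $r_1\ge\dots\ge r_n$, and put
\[
a_k=\partial\Phi/\partial r_k>0,\qquad\mathcal T=\sum a_k,\qquad\mathcal D=\sum a_k\nabla_k\nabla_k-\partial_t.
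\]
We have $\sum a_kr_k=\alpha S$, $\nabla_kQ=r_k\nabla_kh$ and $\nabla_k\nabla_kr_{11}=\nabla_1\nabla_1r_{kk}+r_{11}-r_{kk}$. These identities give
\begin{gather*}
\mathcal Dh=(1+\alpha)S-\mathcal Th,\qquad\mathcal Dz=-\mathcal Tz,\qquad\mathcal DQ=\sum a_kr_k^2+(1-\alpha)Sh,\\
\mathcal Dr_{11}=-\ddot\Phi(\nabla_1r,\nabla_1r)+\mathcal Tr_{11}+(1-\alpha)S .
\end{gather*}
The operator $\mathcal L=\mathcal D+2z^{-1}\sum a_k\nabla_kz\,\nabla_k$ satisfies $z\mathcal L(v/z)=\mathcal Dv+\mathcal Tv$. Taking $v=h$ and $v=1$, we get
\begin{equation}\label{Leta}
\mathcal L\eta=-(1+\alpha)S/z,\qquad\mathcal L(1/z)=\mathcal T/z\ge\mathcal T.
\end{equation}

\emph{Step 3: the maximum principle.} For constants $A\le1\le B$ and $\beta\ge12$ to be chosen, consider a maximum point in $\mathcal R$ of
\[
\Theta=\log r_1+\beta\log\eta+AQ+B/z .
\]
It occurs at a time $t>1$. We shall bound $\eta^\beta r_1$ there, and may assume that $r_1\ge1$. Extend the frame by parallel transport along radial geodesics and replace $r_1$ by $r_{11}$ in $\Theta$. At the maximum we then have $\mathcal L\Theta\le0$ and
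\begin{equation}\label{critical}
y_k+\beta\frac{\nabla_k\eta}\eta+Ar_k\nabla_kh+B\nabla_k\frac1z=0,\qquad y_k\doteqdot\frac{\nabla_kr_{11}}{r_1}.
\end{equation}
In what follows, $C$ does not depend on $A$, $B$, $\beta$ or $j$.

Let $\mathcal I=\{k:a_k\ge4a_1\}$. In the formula for the second derivative of a function of eigenvalues \cite[\S2]{AMZ}, every term of $\ddot\Phi$ is nonpositive by concavity. Keeping only some of the off-diagonal terms and using the Codazzi identity, we find
\[
-\frac{\ddot\Phi(\nabla_1r,\nabla_1r)}{r_1}\ge\frac2{r_1}\sum_{k\in\mathcal I}\frac{a_k-a_1}{r_1-r_k}(\nabla_kr_{11})^2\ge\frac32\sum_{k\in\mathcal I}a_ky_k^2 .
\]
We estimate the first order part of $\mathcal L$ by Young's inequality, and obtain
\begin{align*}
\mathcal L\log r_{11}&\ge\frac14\sum_{k\in\mathcal I}a_ky_k^2-2\sum_{k\notin\mathcal I}a_ky_k^2-C\mathcal T-C,\\
\mathcal LQ&\ge\frac12\sum a_kr_k^2-C\mathcal T-C.
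\end{align*}
Together with \eqref{Leta}, this yields
\begin{align*}
0\ge{}&\sum_{k\in\mathcal I}a_k\left(\frac{y_k^2}4-\beta\frac{(\nabla_k\eta)^2}{\eta^2}\right)-\sum_{k\notin\mathcal I}a_k\left(2y_k^2+\beta\frac{(\nabla_k\eta)^2}{\eta^2}\right)\\
&+\frac A2\sum a_kr_k^2+(B-C)\mathcal T-\frac{C\beta}\eta .
\end{align*}
For $k\in\mathcal I$ we use \eqref{critical} to eliminate $\nabla_k\eta$:
\[
\beta\frac{(\nabla_k\eta)^2}{\eta^2}\le\frac3\beta y_k^2+CA^2r_k^2+\frac{CB^2}\beta.
\]
For $k\notin\mathcal I$ we use it to eliminate $y_k$:
\[
2y_k^2+\beta\frac{(\nabla_k\eta)^2}{\eta^2}\le CA^2r_k^2+\frac{C(\beta^2+B^2)}{\eta^2}.
\]
Since $\beta\ge12$, and $a_k<4a_1$ for $k\notin\mathcal I$, we arrive at
\[
0\ge\left(\frac A2-CA^2\right)\sum a_kr_k^2+\left(B-C-\frac{CB^2}\beta\right)\mathcal T-C(\beta^2+B^2)\frac{a_1}{\eta^2}-\frac{C\beta}\eta .
\]

Fix $A$ with $CA\le1/4$, then $B=C+2$, and then $\beta\ge\max\{12,2\alpha,CB^2\}$. For a constant $C'$ independent of $j$, we conclude that either $\eta r_1\le C'$ or
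\[
a_1r_1^2+\mathcal T\le C'/\eta .
\]
A concave one-homogeneous function lies below its differential at any point. Thus \eqref{growth} gives
\[
a_1r_1^2+\mathcal T\ge\alpha S^{1+1/\alpha}f_{j*}(r_1^2,\e)\ge C^{-1}r_1^{1/(2\alpha)},
\]
and the second alternative bounds $\eta^{2\alpha}r_1$. In either case $\eta^\beta r_1$ is bounded at the maximum point. Hence $\Theta$ is bounded above on $\mathcal R$, independently of $j$. It follows that $D^2\varphi^j(\cdot,T)$ is uniformly bounded on the given ball, and therefore $\varphi\in C^{1,1}_{\mathrm{loc}}$.

\emph{Step 4: smoothness.} Suppose that $f_*=0$ on $\partial\Gamma_+$. By Step 3 and Lemma \ref{lem:dual}, on any ball the Hessian $D^2\varphi$ lies almost everywhere in a compact set of positive definite matrices, and $F(p,D^2\varphi)=c^{-1/\alpha}$ almost everywhere. On such a set the equation is concave and uniformly elliptic. The Evans--Krylov theory \cite[Chapters 6 and 8]{CC} shows that $D^2\varphi$ is locally H\"older continuous, and Schauder theory gives smoothness when $f$ is smooth. Thus $\varphi$ is a cap with $D_\varphi=\Omega$, and the claims about $U$ follow.
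\end{proof}

\section{Uniqueness}

Assume in addition that \eqref{E} holds. Let $U_1$ and $U_2$ be translators over $\Omega$, and put $\varphi_i=U_i^*$ and $\gamma=c(\Omega)^{-1/\alpha}$. Since $U_i$ is bounded below on $\Omega$ and bounded above on its compact subsets,
\begin{equation}\label{recession}
\varphi_i(p)=h_\Omega(p)+o(|p|)\quad\text{as }|p|\to\infty .
\end{equation}

\begin{proposition}\label{prop:max}
For every $a\in\Omega$, the function $\varphi_1-\varphi_2$ attains its supremum over $\R^n$ at a point where $D\varphi_2=a$.
\end{proposition}

\begin{proof}
A horizontal translation adds the same linear function to $\varphi_1$ and $\varphi_2$, so we may assume that $a=0$ and $B_{2\rho}\subset\Omega$. The function $\sigma=\varphi_2-\min\varphi_2$ then has compact sublevel sets. Lemma \ref{lem:barrier} provides a cap $\psi$ with $\psi(p)\le\rho|p|$ and
\begin{equation}\label{outside}
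F(p,D^2\psi)>\gamma\quad\text{for }|p|\ge N .
\end{equation}
Fix $s_0>0$, choose $s_1>s_0$ so that $\sigma\le s_1-1$ on $B_N$, and let $E=\{s_0\le\sigma\le s_1\}$.

On the compact set $E$, the vector field $\xi=D\varphi_2$ is continuous and nowhere zero. By Theorem \ref{thm:regularity}, $D^2\varphi_1\le\Lambda I$ near $E$ for some $\Lambda$. Adding a nonzero semidefinite matrix raises at least one eigenvalue and lowers none, so \eqref{E} gives $F(p,Y+\xi\otimes\xi)>F(p,Y)$ whenever $p\in E$ and $F(p,Y)>0$. By compactness and by concavity in $t$, there is $\theta>0$ such that
\begin{equation}\label{gain}
F(p,Y+t\,\xi\otimes\xi)\ge F(p,Y)+\theta t
\end{equation}
whenever $p\in E$, $0\le Y\le\Lambda I$, $F(p,Y)\ge\gamma$ and $0\le t\le1$.

Let $\chi(s)=A(s_1-s)_+^k$. Choosing first $k\ge3$ and then $A$ large, we arrange that
\begin{equation}\label{chi}
\theta\chi''\ge\gamma|\chi'|\ \text{ on }[0,\infty),\qquad\theta\chi''>\gamma(1+|\chi'|)\ \text{ on }[0,s_1-1].
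\end{equation}
For $\eps>0$ so small that $\eps\chi''\le1-\eps$ on $[0,\infty)$, define
\[
w_\eps=(1-\eps)\varphi_1+\eps\psi+\eps\chi(\sigma)-\varphi_2 .
\]
By \eqref{recession}, $w_\eps\le-\eps\rho|p|+o(|p|)$, so $w_\eps$ attains its maximum at some point $p_0$. We claim that $\sigma(p_0)\le s_0$.

Suppose not. Since $w_\eps\in C^{1,1}_{\mathrm{loc}}$, we may apply Jensen's lemma \cite[Lemma A.3]{CIL} to $w_\eps-|p-p_0|^4$. It gives points $p_l\to p_0$ at which $\varphi_1$ and $\varphi_2$ are twice differentiable and $D^2w_\eps(p_l)\le o(1)I$. Passing to a subsequence, we have $D^2\varphi_i(p_l)\to Y_i\ge0$ and, at $p_0$,
\[
(1+\eps|\chi'|)Y_2\ge(1-\eps)Y_1+\eps\chi''\,\xi\otimes\xi+\eps D^2\psi .
\]
In particular $Y_2$ is positive definite. So Lemma \ref{lem:dual} gives the equality $F(p_0,Y_2)=\gamma$, as well as $F(p_0,Y_1)\ge\gamma$. Using superadditivity and \eqref{gain}, we find
\begin{align*}
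(1+\eps|\chi'|)\gamma&\ge(1-\eps)F\left(p_0,Y_1+\frac{\eps\chi''}{1-\eps}\xi\otimes\xi\right)+\eps F(p_0,D^2\psi)\\
&\ge(1-\eps)\gamma+\eps\theta\chi''+\eps F(p_0,D^2\psi).
\end{align*}
(If $\sigma(p_0)>s_1$, then $\chi''=0$ and \eqref{gain} is not needed.) That is,
\[
\gamma(1+|\chi'|)\ge\theta\chi''+F(p_0,D^2\psi).
\]
If $|p_0|\ge N$, this contradicts \eqref{outside} and the first inequality in \eqref{chi}. If $|p_0|<N$, it contradicts the second. This proves the claim.

Letting $\eps\to0$, we see that the supremum of $\varphi_1-\varphi_2$ is attained in $\{\sigma\le s_0\}$. Letting $s_0\to0$, we see that it is attained at a minimum point of $\varphi_2$.
\end{proof}

Let $a\in\Omega$ and let $q$ be the point given by the proposition. As $q$ is a critical point of $\varphi_1-\varphi_2$, we have $D\varphi_1(q)=D\varphi_2(q)=a$. Hence $U_i(a)=a\cdot q-\varphi_i(q)$, and
\[
U_2(a)-U_1(a)=\sup(\varphi_1-\varphi_2).
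\]
The right side does not depend on $a$. Together with Theorem \ref{thm:existence}, this proves Theorem \ref{thm:uniqueness}.

\section{Ancient solutions and long-time behaviour}

\subsection{Ancient solutions}
Let $u$ be as in Theorem \ref{thm:ancient}; condition \eqref{E} is not needed here. By Proposition \ref{prop:ivp}(i), $u$ extends to $\Omega\times\R$. Put $\varphi(p,t)=u(\cdot,t)^*(p)$ and $m(t)=\inf u(\cdot,t)=-\varphi(0,t)$. For each $s$, part (ii) of that proposition shows that $\varphi(0,t)$ is a concave function of $(t-s)^{1/(1+\alpha)}$ for $t\ge s$. Letting $s\to-\infty$, we conclude that it is concave in $t$. The same is true of every $\varphi(p,\cdot)$ if $\Omega$ is bounded.

We first check that $m$ is not constant. Choose $R$ with $\{u(\cdot,0)\le m(0)+1\}\subset B_R$. For small $c_0>0$, the function
\[
\zeta=m(0)+\frac{|x|^2-R^2}{2R^2}+c_0t
\]
is a subsolution on $B_R$. It lies below $u$ at $t=0$, and also on $\partial B_R$ for $0\le t\le1/c_0$. Lemma \ref{lem:comparison} gives $m(1/c_0)\ge m(0)+1/2$.

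Being convex, nondecreasing and nonconstant, $m$ satisfies $\lim_{t\to\infty}m(t)/t>0$. By \eqref{upper} and Proposition \ref{prop:slow}, this is impossible if $\Omega$ is unbounded. So $\Omega$ is bounded.

Now fix $p$, and note that $|\varphi(p,t)+m(t)|\le|p|\sup_\Omega|x|$. Lemma \ref{lem:tip} implies that, for each $\eps>0$,
\[
\varphi(p,t)+c(\Omega)t\ge-\eps|t|-C(\eps,p)\quad\text{for all }t\in\R.
\]
Here we use the first statement of the lemma on $[t,0]$ when $t<0$, and the second when $t>0$. A concave function on $\R$ which satisfies such bounds for every $\eps$ is constant. Hence $u(\cdot,t)=u(\cdot,0)+c(\Omega)t$. In view of the remark after Lemma \ref{lem:capsule}, this proves Theorem \ref{thm:ancient}.

\subsection{Convergence}
Let $f$ and $\Omega$ be as in Theorem \ref{thm:convergence}. The existence and uniqueness of $u$ are given by Proposition \ref{prop:ivp}, and the limit of $m(t)/t$ by Lemma \ref{lem:tip}. What remains is to show that no part of the domain is lost as $t\to\infty$.

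\begin{lemma}\label{lem:compact}
For each $x_0\in\Omega$, the function $u(x_0,t)-m(t)$ is bounded on $[0,\infty)$.
\end{lemma}

\begin{proof}
Put $c'=c(\Omega)/2$. Choose $B_\rho(x_0)\subset\Omega$, and take $\psi$, $N$ and $b=\psi^*$ from Lemma \ref{lem:barrier} with $c=c'$. Given $T>0$, let $(x_1,t_1)$ be a maximum point of
\[
u(x,t)-b(x-x_0)-c't\quad\text{on }(x_0+\overline D_\psi)\times[0,T].
\]
If $t_1=0$, then $u(x_1,t_1)\le m(t_1)+C$. If $t_1>0$, then \eqref{touch} and the subsolution property give $V_\psi(p)\ge c'$ for the subgradient $p=Db(x_1-x_0)$ of $u(\cdot,t_1)$ at $x_1$. (As usual, the subsolution inequality remains valid for a maximum at the final time $T$.) Hence $|p|<N$ and $u(x_1,t_1)\le m(t_1)+N\diam\Omega$. In both cases Lemma \ref{lem:tip} yields
\[
u(x_0,T)\le u(x_1,t_1)+c'(T-t_1)\le m(t_1)+c'(T-t_1)+C\le m(T)+C',
\]
with $C'$ independent of $T$.
\end{proof}

By convexity, the functions $u(\cdot,t)-m(t)$ are locally uniformly bounded and locally uniformly Lipschitz. So \eqref{rise} gives, locally in $\Omega$ and for all small $\rho$,
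\[
0\le u(x,t)-u(x,s)\le C\rho+C_\rho(t-s)\quad\text{for }s\le t.
\]
For any sequence $t_k\to\infty$, a subsequence of $u(x,t_k+t)-m(t_k)$ therefore converges locally uniformly on $\Omega\times\R$. By Lemma \ref{lem:limits}, the limit is a convex solution over $\Omega$ whose infimum at $t=0$ is zero. It moves by translation by Theorem \ref{thm:ancient}, and so it equals $U_\Omega+c(\Omega)t$ by Theorem \ref{thm:uniqueness}. Since the limit does not depend on the sequence, this proves Theorem \ref{thm:convergence}.

\end{document}
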